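\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\iso}{\leftrightarrow}

\title{From Unitary Loops to Counting:\\
The Computational Power of Quantum Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a closed quantum system, the least one can ask of a control
  structure is that it turn unitary arguments into a unitary
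  program. The structures that do so while using each argument once
  are the unitary processes, and each is a feedback loop around a
  unitary body. One might hope that such loops, with bodies of
  polynomial size, compute little more than quantum circuits do.

  We determine what they compute. A family of isometries is
  implemented exactly by such loops, with uniform Clifford+$T$ bodies,
  if and only if its matrix entries are exponential sums of
  polynomial-time computable terms. Unitary loops therefore invert
  one-way permutations and decide graph isomorphism with certainty.
  Under randomized reductions they decide the whole polynomial
  hierarchy. When an exponentially small deviation from unitarity is
  tolerated, the languages decided with bounded error are exactly
  those of $\cls{AWPP}$, and estimating an acceptance probability to
  constant additive precision is $\cls{\#P}$-hard. The proofs rest on
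  an explicit loop that is unitary for all arguments and yet
  exponentially sensitive to its body.
\end{abstract}

\section{Introduction}

A quantum computer is usually described as a classical controller
attached to a quantum memory. The study of quantum control asks what
this description leaves out. Which control structures make sense when
the control is quantum too, and what can be computed with them? This
paper answers the second question for all the control structures of a
closed, finite-dimensional system that use each argument once.

\paragraph{Control in closed quantum systems.}
Sabry, Valiron and Vizzotto~\cite{svv} gave a measurement-free language
whose programs, called isos, may take other isos as arguments. They
justify its tests and structurally recursive loops by showing that
every closed iso denotes a unitary. It is natural to promote this
guarantee to a criterion, and to admit any control structure that
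yields a unitary whenever its arguments are unitary.

For structures that are linear in each argument, this criterion
defines the \emph{unitary}, or \emph{pure}, processes of Ara\'ujo,
Feix, Navascu\'es and Brukner~\cite{purification}. Their purification
postulate proposes that a process matrix~\cite{ocb} is physical only
if it is part of a unitary one. Unitary processes include sequencing,
quantum tests and the quantum switch~\cite{switch}. Higher-order
control of this kind is the subject of several recent
calculi~\cite{bpp,ht,lvv}.

A unitary process is a loop in the dataflow sense: some outputs of a
unitary body pass through the arguments and are fed back as inputs.
This feedback is along the tensor product. It differs from iteration,
which is feedback along the direct sum~\cite{bartha,kadu}.

\paragraph{The power of loops.}
Each gate in the body of such a loop acts once, so the cost of the
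loop is taken to be the size of its body. Ara\'ujo, Gu\'erin and
Baumeler~\cite{agb} showed that processes are a linear special case of
postselection, which bounds their power by
$\cls{PP}$~\cite{aaronson}. They raised the possibility that linearity
makes them much weaker. Classically there is such a drop: logically
consistent classical loops stay within
$\cls{UP}\cap\cls{coUP}$~\cite{bw}.

The closest work to ours is by Shmueli~\cite{shmueli}. He solves
$\cls{NP}$ with processes whose generating circuits are not unitary.
With unitary processes he finds the sink of a unique-sink orientation,
which goes beyond $\cls{BQP}$ if that particular problem is hard.

\paragraph{Our contribution.}
We characterize the operators that unitary processes compute in
polynomial size (Theorem~\ref{th:main}). Expanding a loop as a sum
over paths shows that its matrix entries are exponential sums. We
prove the converse: \emph{every isometry whose entries are exponential
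  sums is computed exactly by a loop of polynomial size that is
  unitary for all arguments}. There are three main consequences.
\begin{enumerate}
\item Unitarity costs nothing. Whatever a general process generated by
  a Clifford+$T$ circuit computes, a unitary process computes with
  polynomial overhead (Corollary~\ref{cor:general}).
\item Unitary processes have the power of counting. They solve every
  search problem with a unique solution and every problem in
  $\cls{SPP}$, and they are hard for the polynomial hierarchy
  (Example~\ref{ex:unique}, Theorem~\ref{th:exact}). Up to an
  exponentially small defect they capture $\cls{AWPP}$ exactly, and
  predicting their output is $\cls{\#P}$-hard (Theorem~\ref{th:awpp}).
\item A loop with $n$ feedback qubits can be unrolled into an ordinary
  circuit, and $2^{\Theta(n)}$ calls to its body are sufficient and,
  in the worst case, necessary (Theorems~\ref{th:unroll}
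  and~\ref{th:lower}).
\end{enumerate}

Sec.~\ref{sec:loops} introduces the loops. Sec.~\ref{sec:amp} builds
a loop that magnifies an exponentially small term of its body, and
Sec.~\ref{sec:compile} shows how to supply that term from a
circuit. Sec.~\ref{sec:sums} proves the characterization, and
Sec.~\ref{sec:classes} derives the complexity classes.

\section{Loops on Values}
\label{sec:loops}

\subsection{An Example}

Let $\omega$ be an iso on pairs. Extending the notation of~\cite{svv}
with a recursive binding, consider
\[
  \lambda f.\ \{\, x \iso
  \mathtt{let~rec}~\langle y,a\rangle=\omega\,\langle x,f\,a\rangle
  ~\mathtt{in}~y \,\}.
\]
The intended meaning is the sum of the amplitudes of all
self-consistent values of $a$. If $\omega$ is the swap, the program
applies $f$. If $\omega$ is the identity and $a$ is a boolean, the
program multiplies its input by the trace of $f$. This is $2$ for
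$\mathtt{id}$ and $0$ for $\mathtt{not}$, so the second loop must be
rejected.

Now let $\pi$ be a permutation of $\{0,1\}^n$, and let $\omega$ send
$\langle x,a\rangle$ to $\langle a,\,x\oplus a\oplus\pi(a)\rangle$.
With $f=\mathtt{id}$, the only self-consistent value is
$a=\pi^{-1}(x)$, so the loop is unitary and inverts $\pi$. In general
this loop must be rejected as well. If the argument exchanges the
first bit of $a$ with an outside bit, the remaining equations may have
several solutions or none. Asking for unitarity under all arguments,
even bitwise ones, thus looks like a severe restriction. We shall see
that some other loop meets it and still inverts~$\pi$.

\subsection{Bodies and Their Semantics}

All spaces are finite-dimensional, and $\|\cdot\|$ is the operator
norm. We write $X,Z$ for the Pauli matrices, $H$ for the Hadamard
gate, $\SW$ for a swap, and $\zeta=e^{\ii\pi/4}$. Identity tensor
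factors are often omitted, and $\ket0$ stands for the all-zero state
of any register.

\begin{definition}\label{def:loop}
  A \emph{body} is a unitary $V$ on $P\otimes A$, where
  $A=A_1\otimes\cdots\otimes A_n$ and $P,A_1,\dots,A_n$ are registers
  of qubits. Its \emph{arguments} are unitaries $U_j$ on
  $A_j\otimes E_j$, for arbitrary side spaces $E_j$. Its \emph{loop}
  is the operator on $P\otimes E_1\otimes\cdots\otimes E_n$ given by
  the unnormalized partial trace
  \[
    \Loop_V(U_1,\dots,U_n)=\Tr_A\bigl[(U_1\otimes\cdots\otimes U_n)\,V\bigr].
  \]
  The body is \emph{consistent} if its loop is unitary for all
  arguments.
\end{definition}

Consistent bodies are the unitary processes
of~\cite{purification,agb}. The body is recovered from the loop by
taking swaps as arguments, because
$\Tr_A[\SW_{AE}V_{PA}]=V_{PE}$. Multiplying $V$ by unitaries on $P$,
or on a single $A_j$, preserves consistency. Fixed arguments can
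therefore be absorbed into the body, and it is enough to study the
\emph{closed loop} $\Tr_AV$. We say that $V$ \emph{computes} an
isometry $J$ if, for all $\xi$,
\[
  (\Tr_AV)(\xi\otimes\ket0)=J\xi\otimes\ket0 .
\]

A \emph{circuit} is a product of the gates $H$,
$T=\mathrm{diag}(1,\zeta)$ and $\mathtt{cnot}$. When a body is given
by a circuit, all work qubits belong to $P$. Consistency is thus
required \emph{whatever their initial state}.

We use two standard facts. A unitary on qubits with entries in
$\mathbb Z[1/\sqrt2,\ii]$ and determinant $1$ is a circuit~\cite{gs}.
A controlled gate padded with three idle qubits has determinant $1$,
so a circuit can be controlled with constant overhead. Second, a
$\mathtt{not}$ with $k$ controls, padded with $k$ idle qubits, has a
circuit of size $O(k)$~\cite{barenco}. In both cases the circuit acts
as the identity on the idle qubits, and we do not mention them again.
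Global phases that are powers of $\zeta$ are circuits too.

\subsection{Unrolling}

A consistent loop denotes something that an ordinary program can also
compute from the body and its inverse.

\begin{theorem}\label{th:unroll}
  If $V$ is consistent with $n$ arguments, then $(\Tr_AV)\otimes I$ is
  a product of swaps and $3^n$ copies of $V$ or $V^\dagger$. The shape
  of the product does not depend on $V$.
\end{theorem}

\begin{proof}
  Let $n=1$. A unitary process with one argument has the form
  $U\mapsto C_2(I\otimes U)C_1$, where $C_1:P\to Q\otimes A_0$ and
  $C_2:Q\otimes A_0\to P$ are unitary and $A_0$ is a copy of
  $A$~\cite{yokojima}. Hence $\Tr_AV=C_2C_1$ and
  $V=C_2\,\SW_{A_0A}\,C_1$. With another copy $A'$ of $A$,
  \[
    V_{PA'}\bigl(V_{PA}^\dagger\,\SW_{AA'}\,V_{PA}\bigr)
    =\bigl(C_2\,\SW_{A_0A'}\,C_1\bigr)\bigl(C_1^\dagger\,\SW_{A_0A'}\,C_1\bigr)
    =C_2C_1 .
  \]
  For general $n$, take swaps as the first $n-1$ arguments. This shows
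  that $V$ is consistent as a body whose only feedback register is
  $A_n$. So $\Tr_{A_n}V$ costs three calls. It is a consistent body
  with $n-1$ arguments, and we conclude by induction.
\end{proof}

\section{An Exponentially Sensitive Loop}
\label{sec:amp}

We want two consistent bodies that are almost equal and whose loops
are far apart. We first reduce consistency to a property of
polynomials in commuting variables.

\subsection{Bodies That Read Parities}

Let $G=(G_b)_{b\in\{0,1\}^n}$ be a family of unitaries on a register
$Q$. Put
\[
  \widehat G(w_1,\dots,w_n)=\sum_b G_b\prod_{j=1}^n\frac{1+(-1)^{b_j}w_j}{2}.
\]
This is the unique polynomial of degree at most one in each variable
that takes the value $G_b$ at $w_j=(-1)^{b_j}$. Call $G$ \emph{flat}
if $\widehat G(w)$ is unitary whenever $|w_1|=\dots=|w_n|=1$.

Take single qubits $A_j$ and $B_j$, let
$P=Q\otimes B_1\otimes\cdots\otimes B_n$, and define
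\[
  V_G=\sum_b G_b\otimes\bigotimes_{j=1}^n
  \SW_{A_jB_j}\,\frac{I+(-1)^{b_j}Z_{A_j}Z_{B_j}}{2}.
\]
This body applies $G_b$ under the control of the parities $b_j$ of the
pairs $A_jB_j$, and then swaps each pair. A circuit for
$\sum_b\ket b\bra b\otimes G_b$ gives one for $V_G$ with $O(n)$ more
gates.

\begin{lemma}\label{lem:parity}
  There are circuits $C_{\rm in}$ and $C_{\rm out}$ of size $O(n)$,
  independent of $G$, such that the bodies
  $V[G]=C_{\rm out}V_GC_{\rm in}$ have the following properties.
  \begin{enumerate}
  \item If $G$ is flat, then $V[G]$ is consistent and computes
    $\widehat G(\ii,\dots,\ii)$.
  \item For all families $G,G'$ and all arguments, the loops of $V[G]$
    and $V[G']$ differ in norm by at most
    $2^{n/2}\max_b\|G_b-G'_b\|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For one pair of qubits and a unitary $U$ on $A\otimes E$ we have
  \[
    \Tr_A[U_{AE}\,\SW_{AB}]=U_{BE},\qquad
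    \Tr_A[U_{AE}\,\SW_{AB}\,Z_AZ_B]=Z_BU_{BE}Z_B .
  \]
  The second identity follows from the first by moving $Z_A$ around
  the trace. Let $U_j$ now act on $B_j\otimes E_j$, and set
  $\Omega_j=U_j^\dagger Z_{B_j}U_jZ_{B_j}$. Then
  \begin{equation}\label{eq:loop}
    \Loop_{V_G}(U_1,\dots,U_n)
    =(U_1\otimes\cdots\otimes U_n)
    \sum_bG_b\otimes\bigotimes_j\frac{I+(-1)^{b_j}\Omega_j}{2}.
  \end{equation}
  The $\Omega_j$ are unitaries on distinct tensor factors, none of
  which is $Q$. On their joint eigenspace with eigenvalues
  $w_1,\dots,w_n$, the sum in~\eqref{eq:loop} acts as $\widehat G(w)$.
  So $V_G$ is consistent if $G$ is flat. The bound in~(2) holds for
  $V_G$ and $V_{G'}$ because $\frac12|1+w|+\frac12|1-w|\le\sqrt2$ when
  $|w|=1$.

  Now take every $U_j=H$. Then $\Omega_j=XZ$, which has eigenvalue
  $\ii$ on $\chi=(\ket0-\ii\ket1)/\sqrt2$. The loop sends
  $\xi\otimes\chi^{\otimes n}$ to
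  $\widehat G(\ii,\dots,\ii)\xi\otimes(H\chi)^{\otimes n}$. Let
  $C=T^{-2}H$, so that $C\ket0=\chi$. Let $C_{\rm in}$ apply $C$ to
  each $B_j$. Let $C_{\rm out}$ apply $(HC)^\dagger$ to each $B_j$ and
  $H$ to each $A_j$. These factors affect neither consistency nor the
  bound, and they give the required closed loop.
\end{proof}

\subsection{The Amplifier}

The body involves the values of $\widehat G$ on $\{\pm1\}^n$, whereas
the loop returns its value at $(\ii,\dots,\ii)$. A polynomial can be
exponentially larger at the second point than on the first set. The
difficulty is to complete such a polynomial to one that is unitary on
the whole torus, without raising its degree.

Call a Hermitian unitary a \emph{reflection}. If two reflections $M$
and $N$ anticommute, then $\cos\varphi\,M+\sin\varphi\,N$ is again a
reflection. This classical fact also underlies Tsirelson's
representation of unit vectors by observables~\cite{tsirelson}. The
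one-qubit reflections
\[
  N(t)=e^{\ii t}\ket1\bra0+e^{-\ii t}\ket0\bra1
\]
all anticommute with $Z$. Given a reflection $R$ and real numbers
$\varphi_1,\dots,\varphi_n$, we add one qubit at a time:
\begin{equation}\label{eq:amp}
  M^R_0=R,\qquad
  M^R_k=\cos\varphi_k\;M^R_{k-1}\otimes Z
  +\sin\varphi_k\;I\otimes N(\varphi_1+\dots+\varphi_{k-1}).
\end{equation}
Write $M^R(\varphi)=M^R_n$. For $b\in\{0,1\}^n$ put
\[
  \varphi^b_j=(2b_j-1)\frac{\pi}{4},\qquad
  \lambda_b=e^{\ii\sum_j\varphi^b_j},\qquad
  G^R_b=\lambda_b\,M^R(\varphi^b).
\]

\begin{lemma}\label{lem:amp}
  For every reflection $R$, the family $G^R$ is flat and
  $\widehat{G^R}(\ii,\dots,\ii)=R\otimes Z^{\otimes n}$. Moreover, for
  every $b$,
  \begin{equation}\label{eq:small}
    M^R(\varphi^b)=M^I(\varphi^b)+2^{-n/2}\,(R-I)\otimes Z^{\otimes n}.
  \end{equation}
\end{lemma}

\begin{proof}
  The operators $M^R_{k-1}\otimes Z$ and $I\otimes N(t)$ anticommute.
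  By induction, every $M^R_k$ is a reflection.

  Also by induction, for each $j\le k$ the operator $M^R_k$ has the
  form $e^{\ii\varphi_j}F_++e^{-\ii\varphi_j}F_-$, with $F_\pm$
  independent of $\varphi_j$. The argument of $N$ in~\eqref{eq:amp} is
  chosen so that the second summand has this form too. Hence
  $e^{\ii\sum_j\varphi_j}M^R(\varphi)$ is a polynomial of degree at
  most one in each of the variables $w_j=\ii e^{2\ii\varphi_j}$, and
  it is unitary on the torus. The point $\varphi^b$ corresponds to
  $w_j=(-1)^{b_j}$, so this polynomial is $\widehat{G^R}$. The point
  $\varphi=0$ corresponds to $w_j=\ii$, and
  $M^R(0)=R\otimes Z^{\otimes n}$.

  Finally, $R$ enters $M^R(\varphi)$ only through the term
  $\bigl(\prod_j\cos\varphi_j\bigr)R\otimes Z^{\otimes n}$, and
  $\cos\varphi^b_j=2^{-1/2}$.
\end{proof}

Since $Z\ket0=\ket0$, the consistent body $V[G^R]$ computes $R$,
although it hardly depends on $R$. The exponential cost in
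Theorem~\ref{th:unroll} is therefore unavoidable.

\begin{theorem}\label{th:lower}
  Consider a quantum algorithm with controlled black-box access to $V$
  and $V^\dagger$. Suppose that it prepares $(\Tr_AV)\ket0$ to within
  trace distance $1/4$ for every consistent body $V$ with $n$ feedback
  qubits and $2n+1$ qubits in $P$. Then it makes at least
  $2^{(n-3)/2}$ calls.
\end{theorem}

\begin{proof}
  By~\eqref{eq:small}, the bodies $V[G^Z]$ and $V[G^X]$ are at
  distance $\sqrt2\cdot2^{-n/2}$. Replacing one call at a time, the
  outputs of an algorithm with $t$ calls are at trace distance at most
  $t\sqrt2\cdot2^{-n/2}$. The two target states are orthogonal, so
  this quantity is at least $1/2$.
\end{proof}

\section{From Small Amplitudes to Consistent Loops}
\label{sec:compile}

By~\eqref{eq:small}, a circuit for the body needs only an
exponentially small multiple of $R$. Such a multiple can be easy to
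obtain even when $R$ is hard to compute. If a circuit $W$ acts on data
qubits and ancillas, we write $\bra0W\ket0$ for its block with the
ancillas in state $\ket0$ at both ends. We begin with the part of the
body that does not involve $R$.

\begin{lemma}\label{lem:known}
  The operator $\sum_b\ket b\bra b\otimes M^I(\varphi^b)$ has a
  circuit of size $O(n^2)$.
\end{lemma}

\begin{proof}
  On the $n$ added qubits let $\gamma_0=Z_1\cdots Z_n$ and
  $\gamma_k=X_kZ_{k+1}\cdots Z_n$. These reflections anticommute in
  pairs. Let $D$ apply
  $\mathrm{diag}(1,e^{\ii(\varphi_1+\dots+\varphi_{k-1})})$ to qubit
  $k$, for each $k$. With $c_k=\cos\varphi_k$ and
  $s_k=\sin\varphi_k$, unfolding~\eqref{eq:amp} gives
  \[
    M^I(\varphi)=D\Bigl(c_1\cdots c_n\,\gamma_0
    +\sum_{k=1}^n s_kc_{k+1}\cdots c_n\,\gamma_k\Bigr)D^\dagger .
  \]
  Conjugation by $\rho_k=\exp(\varphi_k\gamma_k\gamma_0/2)$ sends
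  $\gamma_0$ to $c_k\gamma_0+s_k\gamma_k$ and fixes $\gamma_j$ for
  $j\ne0,k$. Thus
  \[
    M^I(\varphi)=(D\rho_1\cdots\rho_n)\,\gamma_0\,(D\rho_1\cdots\rho_n)^\dagger .
  \]
  Now let $\varphi=\varphi^b$ be controlled by $b$. Then $D$ is a
  product of $O(n^2)$ gates $T^{-1}$ and controlled-$T^2$. Each
  $\rho_k$ becomes $\exp(\pm\ii\pi\sigma/8)$ for a Pauli string
  $\sigma$. Up to a global phase, this is a $T$ gate conjugated by
  $O(n)$ Clifford gates, and the phase cancels against that of
  $\rho_k^\dagger$.
\end{proof}

The next theorem adds the small term. It uses a linear combination of
unitaries~\cite{cw}, one round of oblivious amplitude
amplification~\cite{bccks}, and a toggled flag in the manner
of~\cite{barenco}. The flag secures consistency when the work qubits
are not initialized. We allow an error $\varepsilon$ for use in
Sec.~\ref{sec:bounded}. All other applications have $\varepsilon=0$.

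\begin{theorem}\label{th:amplify}
  From a circuit $W$ and an integer $m\ge0$ in unary, one can
  construct in polynomial time a circuit $V$ with $m+2$ one-qubit
  feedback registers, containing six controlled copies of $W$ or
  $W^\dagger$, with the following property. Suppose that
  \[
    \bigl\|\,2^{m/2}\bra0W\ket0-R\,\bigr\|\le\varepsilon\le1
  \]
  for a reflection $R$. Then there is a consistent body $V^\circ$ that
  computes $R$ and whose loop is within $32\varepsilon$ of the loop of
  $V$ for all arguments. If $\varepsilon=0$, then $V=V^\circ$.
\end{theorem}

\begin{proof}
  Put $n=m+2$, $\delta=2^{-n/2}$ and $\eta=\delta\varepsilon$. Let
  $\widetilde R=2^{m/2}\bra0W\ket0$, so that
  $\bra0W\ket0=2\delta\widetilde R$. Each operation below uses the
  register holding $b$ only as a control, so we analyze it for a fixed
  $b$. Write $M=M^R(\varphi^b)$ and $G=G^R_b=\lambda_bM$.

  \emph{Step 1: adding the small term.} As ancillas take those of $W$,
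  two selector qubits, and $m$ further qubits. Let $\Pi$ project onto
  the subspace where all of them are $0$. The circuit $C$ applies $H$
  to both selectors, then applies one of
  \[
    M^I(\varphi^b),\qquad M^I(\varphi^b),\qquad
    W\otimes Z^{\otimes n},\qquad -H^{\otimes m}\otimes Z^{\otimes n}
  \]
  according to their value, and then applies $H$ to both selectors
  again. Here $H^{\otimes m}$ acts on the $m$ further qubits, and
  $\bra0H^{\otimes m}\ket0=2\delta$. The block $F=\Pi C\Pi$ is the
  average of the four blocks:
  \[
    2F=\bigl(M^I(\varphi^b)+\delta(\widetilde R-I)\otimes Z^{\otimes n}\bigr)\Pi .
  \]
  By~\eqref{eq:small}, $\|2F-M\Pi\|\le\eta$.

  \emph{Step 2: restoring the ancillas.} Let
  \[
    O=-\lambda_b\,C\,(I-2\Pi)\,C^\dagger(I-2\Pi)\,C .
  \]
  This is a circuit, since $\lambda_b=\zeta^{-n}\ii^{\,b_1+\dots+b_n}$.
  Expanding the product gives
  \[
    O\Pi=\lambda_b\bigl(2F+C(\Pi-4F^\dagger F)\bigr).
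  \]
  As $M$ is unitary, $\|\Pi-4F^\dagger F\|\le2\eta+\eta^2\le3\eta$.
  Therefore $\|(O-G)\Pi\|\le4\eta$. We also have
  $\|\Pi(O-G)\|\le4\eta$, because
  $(O^\dagger-G^\dagger)\Pi=O^\dagger(G-O)\Pi\,G^\dagger$. With
  $\Pi^\perp=I-\Pi$, the contraction
  \[
    O^\circ=G\Pi+\Pi^\perp O\,\Pi^\perp
  \]
  thus commutes with $\Pi$ and satisfies $\|O-O^\circ\|\le8\eta$.

  \emph{Step 3: ancillas in an arbitrary state.} Add a flag qubit. Let
  $\tau$ flip the flag on the range of $\Pi$, and let $\Lambda(O)$
  apply $O$ when the flag is $1$. Define
  \[
    G'_b=\tau\,\Lambda(O)\,\tau\,\Lambda(O^\dagger),\qquad V=V[G'].
  \]
  This is a circuit of polynomial size with six copies of $W$ or
  $W^\dagger$, and its construction does not use $R$.

  Replacing $O$ by $O^\circ$ changes $G'_b$ by at most $16\eta$. The
  result is block diagonal, with blocks
  \[
    \begin{array}{l|cc}
      &\text{flag }0&\text{flag }1\\\hline
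      \text{range of }\Pi& G& G^\dagger\\
      \text{range of }\Pi^\perp& I& O^\circ(O^\circ)^\dagger
    \end{array}
  \]
  The last block is within $16\eta$ of $I$, since $OO^\dagger=I$. Let
  $G^\circ_b$ be the unitary obtained by replacing that block with
  $I$. Then $\|G'_b-G^\circ_b\|\le32\eta$.

  The four subspaces do not depend on $b$, so flatness of $G^\circ$
  can be checked on each of them. The family $(G^R_b)$ is flat by
  Lemma~\ref{lem:amp}. The family of adjoints has polynomial
  $\widehat{G^R}(\overline w)^\dagger$, and the constant family $I$
  has polynomial $I$. So $G^\circ$ is flat. By Lemma~\ref{lem:parity},
  $V^\circ=V[G^\circ]$ is consistent. When the flag, the ancillas and
  the $n$ added qubits start in $\ket0$, it computes $R$. By the same
  lemma, the loops of $V$ and $V^\circ$ differ by at most
  $2^{n/2}\cdot32\eta=32\varepsilon$. If $\varepsilon=0$, then
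  $G'=G^\circ$.
\end{proof}

\section{Modeling Loops as Exponential Sums}
\label{sec:sums}

We consider families indexed by the strings $x$ in some set. A family
of circuits is \emph{uniform} if a polynomial-time algorithm produces
it from $x$. The index set is arbitrary, so promise problems are
included.

\begin{definition}\label{def:sum}
  A family of $2^s\times2^r$ matrices $K_x$ is an \emph{exponential
    sum} if
  \[
    \bra vK_x\ket u=2^{-m/2}\sum_{y\in\{0,1\}^l}h(x,u,v,y),
  \]
  where $r,s,l,m$ are computed from $x$ in unary in polynomial time,
  and $h$ is a polynomial-time function with values in
  $\{0\}\cup\{1,\zeta,\dots,\zeta^7\}$.
\end{definition}

The scalar sums with $m=0$ and $h\in\{0,\pm1\}$ form the class
$\cls{GapP}$ of differences of $\cls{\#P}$ functions~\cite{ffk}.

One can increase $l$ by adding zero terms, and increase $m$ by using
$\sqrt2=\zeta+\zeta^{-1}$. Exponential sums are therefore closed under
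uniform sums of polynomially many terms. They are closed under
adjoints, restriction to blocks, partial traces and uniform products
of polynomially many factors, since the indices summed over can be
appended to $y$. They include dyadic constants computable in
polynomial time. They also include uniform circuits, by the usual sum
over paths~\cite{fr}. The next lemma is the equally standard converse,
up to scale.

\begin{lemma}\label{lem:block}
  If a family of square matrices $K_x$ is an exponential sum, there
  are uniform circuits $W_x$ and polynomial-time unary integers
  $m'\ge0$ such that $\bra0W_x\ket0=2^{-m'/2}K_x$.
\end{lemma}

\begin{proof}
  Increase $l$ so that $l\ge m$. On input $\ket u$, apply $H$ to each
  qubit of two fresh registers $v$ and $y$. Compute $h(x,u,v,y)$
  reversibly. If it is zero, flip a fresh qubit, and otherwise apply
  it as a phase. Undo the computation of $h$ and swap $u$ with
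  $v$. Finally apply $H$ to each qubit of the two ancilla registers,
  which now hold $u$ and $y$. The block of this circuit has entries
  $2^{-(r+l)}\sum_yh(x,u,v,y)$, so $m'=2(r+l)-m$ works.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
  For a family of isometries $J_x$, the following are equivalent.
  \begin{enumerate}
  \item It is computed by a uniform family of consistent circuits,
    each of whose feedback registers is one qubit.
  \item It is computed by a uniform family of circuits with feedback,
    consistent or not.
  \item It is an exponential sum.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Clearly (1) implies (2). Under (2), $J_x$ is a block of a partial
  trace of a uniform circuit, which gives (3).

  Assume (3), with $J=J_x$ mapping $r$ qubits to $s$ qubits. On $1+s$
  qubits let
  \[
    K=\ket1\bra0\otimes J\,(I\otimes\bra{0^{s-r}}),\qquad
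    R=K+K^\dagger+I-K^\dagger K-KK^\dagger .
  \]
  The operator $K$ is a partial isometry whose initial and final
  spaces are orthogonal. The operator $R$ exchanges these spaces by
  $K$ and $K^\dagger$, and is the identity on their orthogonal
  complement. It is therefore a reflection, and
  \[
    R(\ket0\otimes\xi\otimes\ket{0^{s-r}})=\ket1\otimes J\xi .
  \]
  By the closure properties, $R$ is an exponential sum.
  Lemma~\ref{lem:block} and Theorem~\ref{th:amplify} with
  $\varepsilon=0$ give uniform consistent circuits computing $R$. It
  remains to reset the first qubit with an $X$ gate and reorder the
  qubits of $P$.
\end{proof}

The equivalence of (1) and (2) says that a loop which happens to be
unitary for one choice of arguments can be replaced by a loop which is
unitary for all of them. This applies to the loop inverting $\pi$ in
Sec.~\ref{sec:loops}.

It also applies to processes that are not unitary. A \emph{general
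  process generated by a circuit} is a circuit on $P\otimes A$ in
which some qubits of $P$ start in $\ket0$ and some are discarded. It
is required to yield a channel whenever channels are inserted in its
feedback wires~\cite{ocb,agb}.

\begin{corollary}\label{cor:general}
  Let a family of channels be obtained from general processes and
  argument channels, all generated by uniform circuits. Then it is
  obtained exactly by running the closed loops of uniform consistent
  circuits and discarding some qubits.
\end{corollary}

\begin{proof}
  Absorb the circuits for the arguments into the body, with their
  ancillas in $P$, and postpone all discarding. Let $J$ be the closed
  loop restricted to initialized ancillas. The channel is
  $\rho\mapsto J\rho J^\dagger$ followed by a partial trace. It
  preserves the trace, so $J$ is an isometry. Apply
  Theorem~\ref{th:main}.
\end{proof}

\section{From Loops to Counting Classes}
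\label{sec:classes}

The \emph{acceptance probability} of a body $V$ is the squared norm of
the part of $(\Tr_AV)\ket0$ whose first qubit is $1$. No
renormalization is applied. For uniform circuits it is an exponential
sum, so it has the form
\begin{equation}\label{eq:acc}
  2^{-q(|x|)}\bigl(g_0(x)+g_1(x)\zeta+g_2(x)\zeta^2+g_3(x)\zeta^3\bigr)
\end{equation}
with $g_j\in\cls{GapP}$ and $q$ a polynomial.

\subsection{Exact Computation}

\begin{example}\label{ex:unique}
  Let $x$ describe a boolean circuit that accepts exactly one string.
  The vector $\sum_v[x\text{ accepts }v]\,\ket v$ has norm one and is
  an exponential sum. A consistent loop of polynomial size thus
  outputs the accepted string with certainty. Inverting a permutation
  and finding the sink of a unique-sink orientation~\cite{shmueli} are
  special cases.

  The construction treats the boolean circuit as a black box and calls
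  it a bounded number of times. So a loop with $O(\log N)$ feedback
  qubits and $O(1)$ oracle calls in its body finds a unique marked
  item among $N$. An ordinary quantum circuit needs $\Omega(\sqrt N)$
  calls~\cite{bbbv}.
\end{example}

Write $1_L$ for the characteristic function of a language $L$. Recall
that $L\in\cls{SPP}$ means $1_L\in\cls{GapP}$. This class contains
$\cls{UP}$~\cite{ffk} and graph isomorphism~\cite{ak}.

\begin{theorem}\label{th:exact}
  \leavevmode
  \begin{enumerate}
  \item A language $L$ is decided with certainty by uniform consistent
    circuits if and only if $1_L(x)=2^{-q(|x|)}g(x)$ for some
    $g\in\cls{GapP}$ and some polynomial $q$. In particular, all of
    $\cls{SPP}$ is so decided.
  \item For every $L$ in the polynomial hierarchy $\cls{PH}$, a
    randomized polynomial-time algorithm produces from $x$ a circuit
    that, with probability at least $1-2^{-|x|}$, is consistent and
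    has acceptance probability exactly $1_L(x)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) If~\eqref{eq:acc} is rational, it equals $2^{-q(|x|)}g_0(x)$,
  because $1,\zeta,\zeta^2,\zeta^3$ are linearly independent over
  $\mathbb Q$. Conversely, apply Theorem~\ref{th:main} to the unit
  vector $(1-1_L(x))\ket0+1_L(x)\ket1$.

  (2) By Toda and Ogiwara~\cite{to} and Tarui~\cite{tarui}, there is
  $g\in\cls{GapP}$ such that $g(x,z)=1_L(x)$ for all but a fraction
  $2^{-|x|}$ of the strings $z$ of a suitable polynomial length. Apply
  Theorem~\ref{th:main} to $(1-g(x,z))\ket0+g(x,z)\ket1$, indexed by
  the pairs $(x,z)$ where equality holds. Run the resulting algorithm,
  with its polynomial time bound, on a random $z$.
\end{proof}

Suppose that a polynomial-time compiler translated every consistent
circuit into an ordinary quantum circuit with the same acceptance
probability, up to an error of $1/10$. By~(2), this would give
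$\cls{PH}\subseteq\cls{BQP}$, whatever the compiler does on
inconsistent circuits.

\subsection{Bounded Error}
\label{sec:bounded}

A finite gate set can only approximate most consistent bodies. Call a
body \emph{$\varepsilon$-consistent} if there is a single consistent
body whose loop is within $\varepsilon$ of its own for all arguments.

We use Fenner's characterization of $\cls{AWPP}$~\cite{fenner}. A
language $L$ is in this class if and only if there is a function
$p(x)=2^{-q(|x|)}g(x)\in[0,1]$, with $g\in\cls{GapP}$ and $q$ a
polynomial, such that $p\ge2/3$ on $L$ and $p\le1/3$ outside $L$. The
thresholds $3/5$ and $2/5$ define the same class.

\begin{theorem}\label{th:awpp}
  \leavevmode
  \begin{enumerate}
  \item A language is in $\cls{AWPP}$ if and only if there are uniform
    $2^{-|x|}$-consistent circuits $V_x$ whose acceptance probability
    is at least $2/3$ on the language and at most $1/3$ outside it.
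  \item Estimating the acceptance probability of a circuit to within
    $1/100$ is equivalent to $\cls{\#P}$ under polynomial-time Turing
    reductions. On input $x$, the reduction from $\cls{\#P}$ asks only
    about $2^{-|x|}$-consistent circuits.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $p\in[0,1]$ be a scalar exponential sum, let $k=|x|+20$, and
  consider the reflection
  \[
    R=\cos(\pi p/2)\,Z+\sin(\pi p/2)\,X .
  \]
  Truncate the two Taylor series at degree $O(k)$ and round their
  coefficients to $O(k)$ binary places. This gives an exponential sum
  within $2^{-k-5}$ of $R$. By Lemma~\ref{lem:block} and
  Theorem~\ref{th:amplify}, we obtain a uniform $2^{-k}$-consistent
  circuit $V(p)$ whose acceptance probability is within
  $3\cdot2^{-k}$ of $\sin^2(\pi p/2)$.

  (1) For a language in $\cls{AWPP}$, use $V(p(x))$. The number
  $\sin^2(\pi p/2)$ is at least $3/4$ when $p\ge2/3$ and at most $1/4$
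  when $p\le1/3$.

  Conversely, the acceptance probability $a$ of $V_x$ lies between $0$
  and $(1+2^{-|x|})^2$. Take the real part of~\eqref{eq:acc} and round
  $1/\sqrt2$ to polynomially many binary places. We get a $\cls{GapP}$
  function divided by a power of two, say $a'$, with
  $|a-a'|\le10^{-3}$. For all but finitely many $x$, the number
  $p=\frac{15}{16}(a'+\frac1{32})$ lies in $[0,1]$. It is at least
  $3/5$ on the language and at most $2/5$ outside it.

  (2) By~\eqref{eq:acc}, a $\cls{\#P}$ oracle suffices for the
  estimate. Conversely, let $g\in\cls{\#P}$. We maintain a dyadic
  number $c$ and an integer $e$ such that $c\le g(x)\le c+2^e$,
  starting with $c=0$ and $e$ polynomial in $|x|$. Then
  $p=2^{-e}(g(x)-c)$ is an exponential sum in $[0,1]$. An estimate for
  $V(p)$ determines $\sin^2(\pi p/2)$ to within $1/90$. From it we
  compute a dyadic $p'\in[0,1]$, with a bounded number of bits, such
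  that $|\sin^2(\pi p/2)-\sin^2(\pi p'/2)|\le1/64$. For
  $p,p'\in[0,1]$,
  \[
    \Bigl|\sin^2\frac{\pi p}2-\sin^2\frac{\pi p'}2\Bigr|
    =\sin\frac{\pi(p+p')}2\,\sin\frac{\pi|p-p'|}2\ \ge\ |p-p'|^2 .
  \]
  Hence $|p-p'|\le1/8$, and we may replace $(c,e)$ by
  $(c+2^e(p'-\frac18),\,e-2)$. After polynomially many rounds
  $2^e<1$, which determines the integer $g(x)$.
\end{proof}

The estimates in~(2) can be obtained by sampling. A machine that
executes $2^{-|x|}$-consistent loops at a cost polynomial in their
bodies could therefore compute permanents in polynomial time, with
high probability.

\section{Conclusion}

We have shown that loops which are unitary for all arguments compute
precisely the isometries given by exponential sums. The classes that
result have appeared before in models that alter quantum mechanics.
De Beaudrap~\cite{db} obtains exact counting classes from invertible
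non-unitary gates, and Barrett, de Beaudrap, Hoban and Lee~\cite{bbhl}
obtain $\cls{AWPP}$ from a general probabilistic theory. Here the
gates, the body and the resulting program are all unitary. Only the
control flow has changed.

For language design, the lesson is that unitarity does not account for
feasibility. Restrictions such as the structural recursion
of~\cite{svv} are usually justified as a means of securing a unitary
denotation. Yet a language that admitted every loop of
Definition~\ref{def:loop} with such a denotation would have no
efficient compiler unless $\cls{PH}\subseteq\cls{BQP}$. In the same
way, the purification postulate does not exclude processes of
implausible power. We do not claim that these loops can be built at
the cost of their bodies, and our results are evidence that they
cannot.

Two questions are not settled here. With bounded error and exact
consistency, Theorem~\ref{th:main} describes the languages decided,
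and they lie between $\cls{SPP}$ and $\cls{AWPP}$, but we do not know
whether they exhaust $\cls{AWPP}$. Also, our separations count the
gates or oracle calls in the body. They do not determine how many
calls to the \emph{arguments} a circuit needs in order to simulate a
unitary process, which is the kind of cost studied in~\cite{amp}.

\end{document}
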